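\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\arr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The complex nonlinear Amir--Cambern theorem]
{The nonlinear Amir--Cambern theorem for complex function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two locally compact Hausdorff spaces are homeomorphic if there is
a coarse quasi-isometry of distortion less than $2$ between their spaces of
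complex-valued continuous functions vanishing at infinity. The constant $2$ is
optimal. It was known for real scalars, while the complex theorem was known
with $\sqrt2$. The result also holds for extremely regular subspaces, and hence
for uniform algebras with closed Choquet boundary.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The nonlinear Banach--Stone problem asks how much a map between two spaces of
continuous functions may distort distances and still determine the underlying
topological spaces. For linear maps the answer is classical. Amir \cite{amir}
and Cambern \cite{cambern67} proved that $K$ and $S$ are homeomorphic if there
is an isomorphism $T:C_0(K)\to C_0(S)$ with $\|T\|\|T^{-1}\|<2$. The theorem
holds over both scalar fields, and $2$ cannot be increased
\cite{cambern70,cohen}. Cengiz \cite{cengiz} extended it to extremely regular
subspaces.

The nonlinear theory began in 1989, when Jarosz \cite{jarosz} obtained the same
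conclusion for bi-Lipschitz bijections of distortion sufficiently close to $1$.
For real-valued functions the admissible distortion was raised to $17/16$ by
Dutrieux and Kalton \cite{dk} and to $6/5$ by G\'orak \cite{gorak}, in both
cases for maps which are only bi-Lipschitz at large distances. Galego and Porto
da Silva \cite{gp16} then reached the optimal constant $2$, again for real
scalars.

The complex case has remained open. A nonlinear map does not respect
multiplication by $i$, so that complex functions have to be treated as functions
with values in the Euclidean plane. Galego and Porto da Silva proved a nonlinear
theorem for values in a Euclidean space \cite{gp18a} and, more generally, in a
finite-dimensional normed space \cite{gp18b}. For $\C$ both give distortion less
than $\sqrt2$, which is the constant in Cambern's linear theorem for Hilbert
space valued functions \cite{cambern76} (see also \cite{gp17}). As far as we
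know, this is the best bound available for nonlinear maps. It marks a real
difficulty. The plane is $\sqrt2$-isomorphic to $\R\oplus_\infty\R$, so beyond
this distortion the directions at one point of $K$ might be shared out between
two points of $S$.

In this paper we show that the constant is $2$ in the complex case as well. We
join a point of $K$ to a point of $S$ when a change of a function at the first
point has a large effect at the second. These edges persist when the function is
perturbed and the scale is reduced. At a suitable function and scale the map is
described, along finitely many edges, by $2\times2$ real matrices. Their columns
give coverings of the unit circle and their rows give packings of it. A
comparison of arc lengths along a long path then shows that the graph is a
perfect matching.

The relation which defines the edges, its existence, and the composition
argument of Lemma \ref{return} come from the work of Galego and Porto da Silva
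\cite{gp16,gp18b}. Peak functions whose range lies in a thin region along
$[0,1]$ were constructed in uniform algebras by Cascales, Guirao and Kadets
\cite{cgk}, and by Hatori, Oi and Shindo Togashi \cite{hos}, who used them for
an additive form of Bishop's lemma. Lemma \ref{bishop} is a variant for
subspaces. The first step in the proof of Lemma \ref{linear} uses approximate
midpoints (see \cite[Chapter 10]{bl}) at a point of nearly maximal slope, as in
the theory of almost Fr\'echet differentiability \cite{lp,jlps}.

\section{Quasi-isometries between extremely regular spaces}\label{sec2}

The letters $K$ and $S$ stand for locally compact Hausdorff spaces. All
functions are complex-valued and $\|\cdot\|$ is the supremum norm. A closed
subspace $A$ of $C_0(K)$ is \emph{extremely regular} if, for every $x\in K$,
every neighborhood $U$ of $x$ and every $\varepsilon>0$, there is $u\in A$ with
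$u(x)=\|u\|=1$ and $|u|<\varepsilon$ off $U$. The space $C_0(K)$ itself is an
example.

Let $M\ge1$ and $L\ge0$. A map $T:A\to B$ between Banach spaces is an
\emph{$(M,L)$-quasi-isometry} if
\begin{equation}\label{qi}
\frac1M\|f-f'\|-L\le\|Tf-Tf'\|\le M\|f-f'\|+L\qquad(f,f'\in A)
\end{equation}
and for every $g\in B$ there is $f\in A$ with $\|Tf-g\|\le L$. We call $M^2$ the
distortion. No continuity is assumed. A bi-Lipschitz bijection becomes, after
multiplication by a positive constant, an $(M,0)$-quasi-isometry with
$M^2=\Lip(T)\Lip(T^{-1})$. A translation always arranges that $T0=0$.

We shall prove the following theorem.

\begin{theorem}\label{main}
Let $A\subset C_0(K)$ and $B\subset C_0(S)$ be extremely regular, and let
$T:A\to B$ be an $(M,L)$-quasi-isometry with $M<\sqrt2$ and $T0=0$. Then there
is a homeomorphism $\varphi:K\to S$ such that
\begin{gather}
M|Tf(\varphi(x))|\ge|f(x)|-(M^2-1)\|f\|-CL,\label{est1}\\
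\bigl||Tf(\varphi(x))|-|f(x)|\bigr|\le(M-1)(M+2)\|f\|+CL\label{est2}
\end{gather}
for all $f\in A$ and $x\in K$. The constant $C$ depends only on $M$.
\end{theorem}

The Choquet boundary of a uniform algebra is a boundary consisting of weak peak
points \cite[Theorems 2.2.9 and 2.3.4]{browder}. If it is closed, restriction to
it therefore identifies the algebra with an extremely regular space.

\begin{corollary}\label{cor}
If two uniform algebras with closed Choquet boundaries admit an
$(M,L)$-quasi-isometry with $M<\sqrt2$, then these boundaries are homeomorphic.
\end{corollary}

This applies to the disk, ball and polydisk algebras and to $H^\infty$ of the
disk.

It is convenient to make the hypothesis symmetric. Choose $R:B\to A$ with $R0=0$
and $\|TRg-g\|\le L$. By \eqref{qi},
\[
\frac1M\|g-g'\|-3L\le\|Rg-Rg'\|\le M\|g-g'\|+3ML,\qquad \|RTf-f\|\le2ML.
\]
After replacing $L$ by $5L$, both maps satisfy \eqref{qi}, both fix $0$, and
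\[
\|RTf-f\|\le L,\qquad\|TRg-g\|\le L\qquad(f\in A,\ g\in B).
\]
We call such a couple $(T,R)$, between extremely regular spaces, an
\emph{$(M,L)$-pair}. Each statement about $T$ has a \emph{mirror image} in which
$T$ and $R$ are interchanged. From now on we fix $M\in[1,\sqrt2)$ and constants
$\ell$, $\eta$ with
\[
\frac M2<\ell<\frac1M,\qquad \eta=1-\frac{M^2}2>0.
\]
Sections \ref{sec3}--\ref{sec7} contain the lemmas, and Theorem \ref{main} is
deduced from them in Section \ref{sec8}.

\section{A Bishop-type lemma and arrows}\label{sec3}

Let $U$ be an open neighborhood of $x\in K$. A \emph{$(U,\varepsilon)$-bump} at
$x$ is a function $u\in A$ such that $u(x)=\|u\|=1$, $|u|\le\varepsilon$ off
$U$, and every value of $u$ is within $\varepsilon$ of $[0,1]$.

\begin{lemma}\label{bishop}
For every $x$, $U$ and $\varepsilon>0$ there is a $(U,\varepsilon)$-bump at $x$.
If $u$ is such a bump, $v\in\C$, and $z\in A$ satisfies $|z-z(x)|\le\varepsilon$
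on $U$, then
\[
\|z-vu\|\le\max\{\|z\|,|z(x)-v|\}+\varepsilon(1+|v|).
\]
\end{lemma}
\begin{proof}
Take an integer $k>2/\varepsilon$ and put $U_1=U$. Choose successively
$u_j\in A$ with $u_j(x)=\|u_j\|=1$ and $|u_j|<\varepsilon/2$ off $U_j$, and put
$U_{j+1}=\{p\in U_j:|u_j(p)-1|<\varepsilon/2\}$. Let $u=(u_1+\dots+u_k)/k$. Then
$|u|<\varepsilon$ off $U$. If $p\in U$ and $j\le k$ is the last index with
$p\in U_j$, then $|u(p)-(j-1)/k|\le\varepsilon/2+1/k$. Thus $u$ is a
$(U,\varepsilon)$-bump.

Off $U$ we have $|z-vu|\le\|z\|+\varepsilon|v|$. At a point of $U$ the value of
$z-vu$ is within $\varepsilon(1+|v|)$ of $z(x)-sv$ for some $s\in[0,1]$, and
$|z(x)-sv|\le\max\{|z(x)|,|z(x)-v|\}$.
\end{proof}

Let $(T,R)$ be an $(M,L)$-pair. We write $S^+=S\cup\{\infty\}$ for the one-point
compactification, where $\infty$ is isolated if $S$ is compact. Functions in $B$
take the value $0$ at $\infty$.

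\begin{definition}\label{arrow}
Let $f\in A$, $x\in K$, $y\in S^+$ and $v,w\in\C$. We write
$(x,v)\arr{f}(y,w)$, and call this a \emph{forward arrow}, if
\begin{equation}\label{eqarrow}
|T(f+z)(y)-Tf(y)-w|\le M\max\{\|z\|,|z(x)-v|\}+L\qquad(z\in A).
\end{equation}
A \emph{backward arrow} $(y,w)\arr{g}(x,v)$, where $g\in B$, is defined in the
same way with $R$ in place of $T$.
\end{definition}

One may think of $w$ as a possible response at $y$ to a change of $f$ by $v$ at
the single point $x$.

\begin{lemma}\label{elementary}
Suppose that $(x,v)\arr{f}(y,w)$.
\begin{itemize}
\item[(i)] We have $(x,av)\arr{f}(y,bw)$ whenever $a\ge1$ and $0\le b\le1$.
\item[(ii)] We have $|w|\le M|v|+L$. If $y=\infty$, then $|w|\le M|v|/2+L$.
\end{itemize}
For fixed $f$, the quadruples $(x,v,y,w)$ which form an arrow constitute a
closed subset of $K\times\C\times S^+\times\C$.
\end{lemma}
\begin{proof}
By convexity $|z(x)-v|\le\max\{\|z\|,|z(x)-av|\}$. The numbers $w$ satisfying
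\eqref{eqarrow} form a convex set which contains $0$. This proves (i). For (ii)
take $z=0$, and then $z=vu/2$ with $u(x)=\|u\|=1$. For each fixed $z$,
inequality \eqref{eqarrow} is a closed condition.
\end{proof}

\begin{lemma}\label{existence}
Let $f\in A$, $x\in K$, $v\in\C$, and let $V\subset S$ be open. There is an
arrow $(x,v)\arr{f}(y,w)$ with $y\in S^+\setminus V$ such that, for all $U$ and
$\varepsilon$, some $(U,\varepsilon)$-bump $u$ at $x$ satisfies
\[
|T(f+vu)-Tf|\le|w|+\varepsilon\quad\text{on }S\setminus V.
\]
If $V=\emptyset$, then $|w|\ge|v|/M-L$.
\end{lemma}
\begin{proof}
Direct the pairs $\alpha=(U,\varepsilon)$ by decreasing $U$ and $\varepsilon$,
and choose a $(U,\varepsilon)$-bump $u_\alpha$ at $x$ for each of them. Put
$\Delta_\alpha=T(f+vu_\alpha)-Tf$. Let $y_\alpha$ maximize $|\Delta_\alpha|$ on
the compact set $S^+\setminus V$. Along a subnet, $y_\alpha\to y$ and
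$\Delta_\alpha(y_\alpha)\to w$. For $z\in A$ we have
\[
|T(f+z)(y_\alpha)-Tf(y_\alpha)-\Delta_\alpha(y_\alpha)|\le M\|z-vu_\alpha\|+L.
\]
Passing to the limit and using Lemma \ref{bishop}, we get \eqref{eqarrow}. Any
sufficiently late $u_\alpha$ in the subnet serves as $u$. If $V=\emptyset$, then
$|\Delta_\alpha(y_\alpha)|=\|\Delta_\alpha\|\ge|v|/M-L$.
\end{proof}

The heart of the matter is the uniqueness of the end point of a large arrow.

\begin{proposition}\label{key}
There is $\lambda>0$, depending only on $M$ and $\ell$, with the following
property. Given an $(M,L)$-pair with $L\le\lambda$, join $x\in K$ to $y\in S$ if
\[
(x,v)\arr{0}(y,w)\quad\text{or}\quad(y,v)\arr{0}(x,w)
\]
for some $v,w$ with $|v|=1$ and $|w|\ge\ell$. Then each point of $K$, and each
point of $S$, is joined to at most one point.
\end{proposition}

The proof occupies the next four sections.

\section{Passing to an ultraproduct}\label{sec4}

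Suppose that Proposition \ref{key} is false. Then there are $(M,L_n)$-pairs
$(T_n,R_n)$ between $A_n\subset C_0(K_n)$ and $B_n\subset C_0(S_n)$, with
$L_n\to0$, and points $x_n$ joined to two different points. By symmetry we may
take $x_n\in K_n$.

Fix a free ultrafilter $\cU$ on the positive integers. Let $E$ and $F$ be the
Banach space ultraproducts of $(A_n)$ and $(B_n)$. Let $P$ and $Q$ be the
set-theoretic ultraproducts of $(K_n)$ and $(S_n)$. An element $f=[f_n]$ of $E$
is a function on $P$, given by $f([p_n])=\lim_{\cU}f_n(p_n)$, and
$\|f\|=\sup_P|f|$. The same holds for $F$ and $Q$. Until the end of Section
\ref{sec7}, the letters $T$ and $R$ denote the maps
\[
T[f_n]=[T_nf_n],\qquad R[g_n]=[R_ng_n].
\]
They are mutually inverse $M$-Lipschitz bijections between $E$ and $F$.

A \emph{box} in $P$ is the ultraproduct of a sequence of open sets
$U_n\subset K_n$. Finite unions and intersections of boxes are boxes, and
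distinct points lie in disjoint boxes. Each $f\in E$ is constant on some box
around any given point $[p_n]$: take $U_n=\{|f_n-f_n(p_n)|<1/n\}$.

Let $U$ be a box containing $x$. A \emph{bump at $x$ in $U$} is an element
$u\in E$ such that
\[
u(x)=1,\qquad 0\le u\le1\text{ on }P,\qquad u=0\text{ off }U.
\]
A sequence of $(U_n,1/n)$-bumps defines one. We record two consequences.
\begin{itemize}
\item[(B1)] If $x\ne x'$ and $|a|=|a'|$, there is $z\in E$ with $z(x)=a$,
$z(x')=a'$ and $\|z\|=|a|$.
\item[(B2)] If $z\in E$ is constant on $U$ and $u$ is a bump at $x$ in $U$, then
$\|z-vu\|\le\max\{\|z\|,|z(x)-v|\}$ for all $v\in\C$.
\end{itemize}

We define arrows between points of $P$ and $Q$ by \eqref{eqarrow} with $L=0$,
the variable $z$ now ranging over $E$, or over $F$ for backward arrows. Lemma
\ref{elementary}(i) remains true. A sequence of arrows for $T_n$, or for $R_n$,
with bounded data and with end points different from $\infty$, gives an arrow
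for $T$, or for $R$. An arrow with data $v,w$, in this order, is \emph{strong of
size $t$} if $|v|=t>0$ and $|w|\ge t/M$.

\begin{definition}
For $f\in E$, let $G_f$ be the bipartite graph on $P\sqcup Q$ in which $x\in P$
and $y\in Q$ are adjacent if
\[
(x,v)\arr{f}(y,w)\quad\text{or}\quad(y,v)\arr{Tf}(x,w)
\]
for some $v,w$ with $|w|\ge\ell|v|>0$.
\end{definition}

By our supposition, \emph{the vertex $x_0=[x_n]$ has at least two neighbors in
$G_0$}. We shall show that this is impossible.

\begin{lemma}\label{leak}
Let $f\in E$, $x\in P$ and $v\ne0$.
\begin{itemize}
\item[(i)] There is a strong arrow $(x,v)\arr{f}(y,w)$.
\item[(ii)] Let $U$ be a box containing $x$, and let $V$ be a box containing all
the neighbors of $x$ in $G_f$. There is a bump $u$ at $x$ in $U$ such that
$|T(f+vu)-Tf|\le\ell|v|$ on $Q\setminus V$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{existence} at each index $n$, with the open sets $U_n$, $V_n$
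defining $U$, $V$ and with $\varepsilon=1/n$. We obtain $y_n$, $w_n$ and $u_n$.
Put $w=\lim_\cU w_n$ and $u=[u_n]$, so that $|T(f+vu)-Tf|\le|w|$ on
$Q\setminus V$. If $|w|>\ell|v|$, then $y_n\ne\infty$ for $\cU$-almost all $n$
by Lemma \ref{elementary}(ii). In that case $(x,v)\arr{f}(y,w)$ with
$y=[y_n]\notin V$. Under the hypothesis of (ii) this cannot happen, so
$|w|\le\ell|v|$. Taking instead $V_n=\emptyset$ gives $|w|\ge|v|/M>\ell|v|$,
which proves (i).
\end{proof}

\section{Persistence of edges}\label{sec5}

We first compose a forward arrow with a backward one.

\begin{lemma}\label{return}
Suppose that $(x,v)\arr{f}(y,w)$ and $(y,w')\arr{Tf'}(x',v')$, where $x'\ne x$.
Then
\[
|v'|\le\Bigl(\frac12-\eta\Bigr)|v|+3\|f-f'\|+2|w-w'|.
\]
\end{lemma}
\begin{proof}
By (B1) there is $z\in E$ with $\|z\|=|v|/2$, $z(x)=v/2$ and
$|z(x')-v'|=|v|/2+|v'|$. Put $g=T(f+z)-Tf'$ and $d=\|f-f'\|$. The Lipschitz
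bound and the first arrow give
\[
\max\{\|g\|,|g(y)-w'|\}\le M|v|/2+Md+|w-w'|.
\]
Since $R(Tf'+g)-f'=z+f-f'$, the second arrow gives
\[
|v|/2+|v'|-d\le M^2|v|/2+M^2d+M|w-w'|.
\]
The assertion follows because $(M^2-1)/2=1/2-\eta$ and $M^2<2$.
\end{proof}

\begin{lemma}\label{persistence}
Suppose that $x$ and $y$ are adjacent in $G_f$. There is $\delta>0$ such that,
whenever $\|f'-f\|<\delta$ and $0<t<\delta$, there are a strong forward arrow
from $x$ to $y$ at $f'$ and a strong backward arrow from $y$ to $x$ at $Tf'$,
both of size $t$. In particular $x$ and $y$ are adjacent in $G_{f'}$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $(x,v)\arr{f}(y,w)$ with $|w|\ge\ell|v|>0$. We
claim the following.
\begin{itemize}
\item[($*$)] If $\|f'-f\|<\eta|v|/3$ and $M|v|/2\le s\le\ell|v|$, there is a
strong backward arrow of size $s$ from $y$ to $x$ at $Tf'$.
\end{itemize}
By Lemma \ref{elementary}(i) we may shorten $w$ so that $|w|=s$. The mirror
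image of Lemma \ref{leak}(i) gives $(y,w)\arr{Tf'}(x',v')$ with
$|v'|\ge s/M\ge|v|/2$. If $x'\ne x$, Lemma \ref{return} yields $|v'|<|v|/2$.
Hence $x'=x$, and ($*$) holds.

Now fix $f'$ with $\|f'-f\|<\eta|v|/3$. By ($*$) there is a strong backward
arrow of size $t_0=\ell|v|$ at $Tf'$. A strong arrow satisfies the hypothesis of
($*$) or of its mirror image. We may therefore apply these two statements
alternately, keeping the base points $f'$ and $Tf'$ fixed. After $j$
applications we have strong arrows between $x$ and $y$ of every size in
\[
[(M/2)^jt_0,\ \ell^jt_0].
\]
They are forward for odd $j$ and backward for even $j$. Since $M/2<\ell<1$, we
have $\ell^{j+2}\ge(M/2)^j$ for all large $j$. Thus the intervals of either
parity cover some interval $(0,\delta)$ which does not depend on $f'$.
\end{proof}

We say that a non-empty open set $\Omega\subset E$ is \emph{stable} at a vertex
if that vertex has the same neighbors in $G_f$ for all $f\in\Omega$.

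\begin{lemma}\label{stable}
The degrees in the graphs $G_f$ are bounded by a constant depending only on $M$.
Given finitely many vertices, every non-empty open subset of $E$ contains an
open set which is stable at all of them.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_k$ be distinct neighbors of $x$ in $G_f$. By Lemmas
\ref{persistence} and \ref{elementary}(i), for some $t>0$ there are arrows
\[
(y_j,w_j)\arr{Tf}(x,v_j),\qquad |w_j|=t,\quad|v_j|=t/M.
\]
Fix $i$. By Lemma \ref{leak}(i) there is an arrow $(x,v_i)\arr{f}(y,w)$ with
$|w|\ge t/M^2>t/2$. If $y\ne y_j$, the mirror image of Lemma \ref{return} gives
\[
t/2<(1/2-\eta)t+2|v_i-v_j|.
\]
Taking $j=i$ we see that $y=y_i$. It follows that $|v_i-v_j|>\eta t/2$ for
$j\ne i$. As the $v_j$ lie on a circle of radius at most $t$, we get
$k\le4\pi/\eta$. The argument for a vertex in $Q$ is symmetric.

Given a vertex and an open set, choose $f$ in that set for which the degree of
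the vertex is largest. By Lemma \ref{persistence} its neighbors remain neighbors
near $f$, and by maximality no others appear. Repeat this for each of the given
vertices.
\end{proof}

\section{A linear model}\label{sec6}

We regard $\C$ as the Euclidean plane. The next lemma replaces $T$, along
finitely many edges, by a matrix of real-linear maps. Differentiation easily
gives the upper bound (a). The difficulty lies in (b). The norm of an increment
of $T$ may be attained only at points close to the neighbors of $x$, and we have
to recover it at the neighbors themselves.

\begin{lemma}\label{linear}
Let $I\subset P$ be finite and let $\Omega$ be stable at every point of $I$.
Write $x\sim y$ for adjacency of $x\in I$ and $y\in Q$ in $G_f$, $f\in\Omega$,
and let $J$ be the set of all neighbors of points of $I$. There are real-linear
maps $D_{yx}:\C\to\C$, for $y\in J$ and $x\in I$, such that
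\begin{itemize}
\item[(a)] $\bigl|\sum_{x\in I}D_{yx}v_x\bigr|\le M\max_{x\in I}|v_x|$ for all
$y\in J$ and $(v_x)\in\C^I$;
\item[(b)] $\max_{y\sim x}|D_{yx}v|\ge|v|/M$ for all $x\in I$ and $v\in\C$;
\item[(c)] $\|D_{yx}\|\ge1/M$ whenever $x\sim y$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $J$ is finite, and the matrices satisfying (a) form a compact set. It is
therefore enough to obtain (a), together with (b) and (c) for $1/M-\varepsilon$
in place of $1/M$, where $0<2\varepsilon<1/M-\ell$. By Lemma \ref{persistence}
we may shrink $\Omega$ to an open ball for which there is $\delta>0$ with this
property: every edge $x\sim y$ carries strong arrows in both directions, of
every size less than $\delta$, at every point of $\Omega$.

\smallskip
\emph{Step 1.} We find $f\in\Omega$, disjoint boxes $U_x\ni x$ for $x\in I$, a
matrix $(D_{yx})$ satisfying (a), and $r\in(0,\delta/M)$, such that $\Omega$
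contains the closed ball of radius $2r$ about $f$ and
\begin{equation}\label{flat}
|T(f+vu)(y)-Tf(y)-D_{yx}v|\le\varepsilon r
\end{equation}
for all $x\in I$, $y\in J$, $|v|\le r$ and \emph{every} bump $u$ at $x$ in
$U_x$.

Let $\Phi(h)=(Th)|_J\in\C^J$, and give $\C^J$ the Euclidean norm $|\cdot|_2$.
Put $E_0=\{z\in E:z|_I=0\}$. Let $\Lambda\ge0$ be the least constant such that
\begin{equation}\label{slope}
|\Phi(h)-\Phi(h')|_2\le\Lambda\|h-h'\|\qquad(h,h'\in\Omega,\ h-h'\in E_0).
\end{equation}
Choose $\gamma>0$ with $4\gamma\max\{\Lambda,\gamma\}\le\varepsilon^2$. There
are $h\in\Omega$, $s_0>0$ and $z_0\in E_0$ with $\|z_0\|\le1$,
$h+s_0z_0\in\Omega$ and
\[
|\Phi(h+s_0z_0)-\Phi(h)|_2>(\Lambda-\gamma)s_0.
\]
(If $\Lambda=0$, take $z_0=0$.) Choose disjoint boxes $U_x\ni x$ on which
$z_0=0$, and a bump $u_x$ at $x$ in $U_x$. The function
\[
\Gamma(s,\xi)=\Phi\Bigl(h+sz_0+\sum_{x\in I}\xi_xu_x\Bigr)
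\]
is Lipschitz on $\R\times\C^I$. For $\xi$ near $0$ and $0\le s\le s_0$ the
argument of $\Phi$ lies in $\Omega$, and
$|\Gamma(s_0,\xi)-\Gamma(0,\xi)|_2>(\Lambda-\gamma)s_0$. By the theorems of
Rademacher and Fubini, we can choose such a $\xi$ for which $\Gamma$ is
differentiable at $(s,\xi)$ for almost every $s$. At one of these points
$a=\partial_s\Gamma$ satisfies $|a|_2>\Lambda-\gamma$. Let $f\in\Omega$ be the
corresponding argument of $\Phi$, and let $D_x=(D_{yx})_{y\in J}$ be the
derivative with respect to $\xi_x$ there. Since
$\|\sum v_xu_x\|=\max|v_x|$, property (a) holds.

Take $r\in(0,\delta/M)$ so small that the closed ball of radius $2r$ about $f$
lies in $\Omega$ and
\[
|\Phi(f+vu_x\pm rz_0)-\Phi(f)-D_xv\mp ra|_2\le\gamma r
\qquad(x\in I,\ |v|\le r).
\]
Let $u$ be any bump at $x$ in $U_x$. The function $z=v(u-u_x)$ belongs to $E_0$,
has norm at most $r$, and vanishes off $U_x$. As $z_0$ vanishes on $U_x$, we
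have $\|z\mp rz_0\|\le r$. Apply \eqref{slope} to $f+vu$ and
$f+vu_x\pm rz_0$. For $b=\Phi(f+vu)-\Phi(f)-D_xv$ we get
$|b\mp ra|_2\le(\Lambda+\gamma)r$. By the parallelogram law,
\[
|b|_2^2\le\bigl((\Lambda+\gamma)^2-|a|_2^2\bigr)r^2
\le4\gamma\max\{\Lambda,\gamma\}r^2\le\varepsilon^2r^2.
\]
This proves \eqref{flat}.

\smallskip
\emph{Step 2.} We prove (b). Fix $x\in I$ and $v$ with $|v|=r$, and put
$d=\max_{y\sim x}|D_{yx}v|$. Let $k$ be a positive integer. We choose
inductively bumps $u^1,\dots,u^k$ at $x$ in $U_x$, writing
\[
z_j=\frac vk(u^1+\dots+u^j),\qquad\Delta_j=T(f+z_j)-Tf
\]
for $j\ge1$, and $\Delta_0=0$. Suppose that $u^1,\dots,u^{j-1}$ have been
chosen. Around each neighbor of $x$ take a box on which $\Delta_{j-1}$ is
constant, and let $V_j$ be the union of these boxes. The point
$f+(v/k)\sum_{i<j}u^i$ lies in $\Omega$, and $\Omega$ is stable at $x$. Hence
Lemma \ref{leak}(ii) provides $u^j$ such that
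\begin{equation}\label{step}
|\Delta_j-\Delta_{j-1}|\le\ell r/k\quad\text{on }Q\setminus V_j.
\end{equation}
An average of bumps at $x$ in $U_x$ is again such a bump. So \eqref{flat} gives
\[
|\Delta_{j-1}|\le\frac{j-1}k\,d+\varepsilon r
\]
at the neighbors of $x$, and therefore on $V_j$.

Let $q\in Q$. If $q$ lies in no $V_j$, then $|\Delta_k(q)|\le\ell r$ by
\eqref{step}. Otherwise let $j$ be the last index with $q\in V_j$. We use the
preceding bound for $\Delta_{j-1}(q)$, the Lipschitz bound for the $j$-th
increment, and \eqref{step} for the later ones. This gives
\[
|\Delta_k(q)|\le\frac{j-1}k\,d+\varepsilon r+\frac{Mr}k+\frac{k-j}k\,\ell r.
\]
Since $\|z_k\|=r$, we conclude that
\[
\frac rM\le\|\Delta_k\|\le\max\{d,\ell r\}+\varepsilon r+\frac{Mr}k.
\]
Let $k\to\infty$. As $\ell+\varepsilon<1/M$, we obtain
$d\ge(1/M-\varepsilon)r$.

\smallskip
\emph{Step 3.} We prove (c). Let $x\sim y$. Since $Mr<\delta$, there is an arrow
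$(y,w)\arr{Tf}(x,v)$ with $|w|=Mr$ and, after shortening, $|v|=r$. Let
$y'\in J\setminus\{y\}$. By (B1) there is $g\in F$ with
\[
\|g\|=|w|/2,\qquad g(y)=w/2,\qquad|g(y')-D_{y'x}v|=|w|/2+|D_{y'x}v|.
\]
Put $z=R(Tf+g)-f$. The Lipschitz bound and the arrow show that $\|z\|$ and
$|z(x)-v|$ are at most $M|w|/2$. Choose a box around $x$, contained in $U_x$, on
which $z$ is constant, and a bump $u$ at $x$ in that box. By (B2),
\[
\|g-(T(f+vu)-Tf)\|\le M\|z-vu\|\le M^2|w|/2.
\]
Evaluating at $y'$ and using \eqref{flat}, we get
\[
|D_{y'x}v|\le(M^2-1)\frac{Mr}2+\varepsilon r
<\Bigl(\frac M2+\varepsilon\Bigr)r<\Bigl(\frac1M-\varepsilon\Bigr)r.
\]
Thus the maximum in Step 2 is attained at $y$, and
$|D_{yx}v|\ge(1/M-\varepsilon)|v|$.
\end{proof}

\section{Counting directions}\label{sec7}

\begin{proof}[Proof of Proposition \ref{key}]
Recall that $x_0$ has at least two neighbors in $G_0$. By Lemmas
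\ref{persistence} and \ref{stable} there is an open set $\Omega_0$, stable at
$x_0$, on which this is still so. Put $X_0=\{x_0\}$. Suppose that $\Omega_j$ is
stable at all vertices of a finite set $X_j$. Let $X_{j+1}$ consist of these
vertices and their neighbors, and choose $\Omega_{j+1}\subset\Omega_j$ stable at
all vertices of $X_{j+1}$.

On $\bigcup_jX_j$ we obtain a connected bipartite graph $\cG$, in which the
neighbors of a vertex are its neighbors in $G_f$ for $f\in\Omega_j$ and large
$j$. Lemma \ref{linear} applies to every finite set of vertices of $\cG$ in $P$.
Its mirror image applies to every finite set of vertices of $\cG$ in $Q$.

We use the following consequence of (a). If $|v_x|\le1$ for all $x\in I$, then
\begin{equation}\label{indep}
w=D_{yx_1}v_{x_1}=\sum_{x\in I\setminus\{x_1\}}D_{yx}v_x
\quad\Longrightarrow\quad|w|\le\frac M2<\frac1M.
\end{equation}

\smallskip
\emph{No vertex has three neighbors.} Suppose that $y$ has distinct neighbors
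$x_1,x_2,x_3$, and apply Lemma \ref{linear} to these three points. By (c) there
are unit vectors $v_i$ such that $w_i=D_{yx_i}v_i$ has modulus at least $1/M$.
Three vectors in the plane are linearly dependent over $\R$. After renumbering,
$w_1=a_2w_2+a_3w_3$ with $a_2,a_3\in[-1,1]$. This contradicts \eqref{indep}. The
case of a vertex in $P$ is symmetric.

\smallskip
\emph{No vertex has exactly one neighbor.} Suppose that $y$ is the only neighbor
of $x$. As $\cG$ is connected and is not a single edge, $y$ has another neighbor
$x'$. Apply Lemma \ref{linear} to $\{x,x'\}$. By (c) there is $v'$ with
$|v'|\le1$ such that $w=D_{yx'}v'$ has modulus $1/M$. By (b), $D_{yx}$ is
invertible and $\|D_{yx}^{-1}\|\le M$. Thus $w=D_{yx}v$ with $|v|\le1$, which
contradicts \eqref{indep}. Again the other case is symmetric.

\smallskip
It follows that $\cG$ is a cycle or a two-sided infinite path. In the first case
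let $I$ be the set of all its vertices in $P$. In the second let $I$ consist of
$m$ consecutive vertices in $P$, where $m$ is large. In both cases write
$m=|I|$, and apply Lemma \ref{linear} to $I$. Let $\sigma$ be normalized arc
length on the unit circle $\bbT$. For $x\in I$ and $y\sim x$ put
\[
Z_{xy}=\{v\in\bbT:|D_{yx}v|\ge1/M\},\qquad
W_{xy}=\{e\in\bbT:|D_{yx}^*e|\ge1/M\},
\]
where $*$ denotes the transpose. By polar decomposition, $W_{xy}$ is the image
of $Z_{xy}$ under an orthogonal map. So these two sets have the same measure.
They are non-empty by (c). For each $x\in I$ the sets $Z_{xy}$ cover $\bbT$, by
(b). Hence
\begin{equation}\label{cover}
m\le\sum_{x\in I}\sum_{y\sim x}\sigma(Z_{xy})
=\sum_{y\in J}\ \sum_{x\in I,\ x\sim y}\sigma(W_{xy}).
\end{equation}

Suppose that both neighbors $x,x'$ of $y$ belong to $I$. By (a),
$|D_{yx}^*e|+|D_{yx'}^*e|\le M$ for $e\in\bbT$. If $e\in W_{xy}$ and
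$e'\in W_{x'y}$, then
\[
M|e-e'|\ge|D_{yx'}^*e'|-|D_{yx'}^*e|\ge\frac1M-\Bigl(M-\frac1M\Bigr).
\]
The non-empty closed sets $W_{xy}$ and $W_{x'y}$ are therefore at distance at
least $2/M^2-1>0$. They miss an arc of at least this length, so that
\begin{equation}\label{pack}
\sigma(W_{xy})+\sigma(W_{x'y})\le1-\kappa,\qquad
\kappa=\frac1{2\pi}\Bigl(\frac2{M^2}-1\Bigr).
\end{equation}

For a cycle, $|J|=m$ and \eqref{pack} holds for every $y\in J$. Then
\eqref{cover} gives $m\le m(1-\kappa)$, which is false. For a path, \eqref{pack}
holds for $m-1$ points of $J$, and each of the remaining two contributes at most
$1$. Then \eqref{cover} gives $m\le2+(m-1)(1-\kappa)$, which is false for
$m>1+1/\kappa$. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec8}

\begin{proof}[Proof of Theorem \ref{main}]
We return to an $(M,L)$-pair $(T,R)$ between $A$ and $B$. Take
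$\ell=(M/2+1/M)/2$, and decrease the constant $\lambda$ of Proposition \ref{key}
so that
\[
M/2+\lambda<\ell<1/M-\lambda.
\]
Let $t>0$ satisfy $L\le\lambda t$. Call an arrow at $0$ with data $v,w$, in this
order, a \emph{$t$-arrow} if $|v|=t$ and $|w|\ge\ell t$. By Lemma
\ref{elementary}(ii), a $t$-arrow does not end at $\infty$. By Lemma
\ref{existence}, for each $x\in K$ and each $v$ with $|v|=t$ there is a
$t$-arrow
\begin{equation}\label{tarrow}
(x,v)\arr{0}(y,w),\qquad|w|\ge t/M-L\ge(1/M-\lambda)t.
\end{equation}
The same is true for each point of $S$. The maps $f\mapsto T(tf)/t$ and
$g\mapsto R(tg)/t$ form an $(M,L/t)$-pair. By Proposition \ref{key}, the
$t$-arrows therefore join each point of $K$ to exactly one point of $S$, and
conversely. We obtain a bijection $\varphi_t:K\to S$ such that every $t$-arrow
from $x$ ends at $\varphi_t(x)$, and every $t$-arrow from $\varphi_t(x)$ ends at
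$x$.

Let $1\le a\le(1/M-\lambda)/\ell$. By Lemma \ref{elementary}(i), the arrow
\eqref{tarrow} becomes an $at$-arrow when $v$ is replaced by $av$. Hence
$\varphi_{at}=\varphi_t$. It follows that $\varphi=\varphi_t$ does not depend on
$t$.

Let $x_\alpha\to x$ in $K$, and choose $t$-arrows
$(x_\alpha,t)\arr{0}(\varphi(x_\alpha),w_\alpha)$. By Lemma \ref{elementary} the
$w_\alpha$ are bounded, and each cluster point of $(\varphi(x_\alpha))$ in $S^+$
is the end point of a $t$-arrow from $x$. So $\varphi(x)$ is the only cluster
point, and $\varphi(x_\alpha)\to\varphi(x)$. By symmetry $\varphi^{-1}$ is
continuous too.

It remains to prove the estimates, and we may assume that $f\ne0$. Put
$t=\|f\|+|f(x)|+L/\lambda$. Choose $v$ with $|v|=t$ such that $f(x)$ is a
non-negative multiple of $v$. Then $\max\{\|f\|,|f(x)-v|\}=t-|f(x)|$. We use the
arrow \eqref{tarrow}, whose end point is $\varphi(x)$, with $z=f$:
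\begin{align*}
|Tf(\varphi(x))|&\ge\frac tM-L-M(t-|f(x)|)-L\\
&=\frac{|f(x)|}M-\Bigl(M-\frac1M\Bigr)\|f\|-C_1L,
\end{align*}
where $C_1=2+(M-1/M)/\lambda$. This is \eqref{est1}. It implies
\[
|f(x)|-|Tf(\varphi(x))|\le\frac{(M-1)(M+2)}M\|f\|+C_1L.
\]
The mirror image of the last inequality, applied to $Tf$, reads
\[
|Tf(\varphi(x))|-|RTf(x)|\le\frac{(M-1)(M+2)}M\|Tf\|+C_1L.
\]
Since $\|RTf-f\|\le L$ and $\|Tf\|\le M\|f\|+L$, we obtain \eqref{est2}.
\end{proof}

\section{Remarks}\label{sec9}

We first recall why the bound $M<\sqrt2$ is optimal (cf.\ \cite{cambern70}).
Define $T:c\to c\oplus_\infty c_0$ by
\[
T(a_n)_n=\left(\Bigl(\frac{a_{2n-1}+a_{2n}}2\Bigr)_n,\
\Bigl(\frac{a_{2n-1}-a_{2n}}2\Bigr)_n\right).
\]
This is an isomorphism with $\|T\|=1$ and $\|T^{-1}\|=2$, so $\sqrt2\,T$ is a
$(\sqrt2,0)$-quasi-isometry. Its domain is $C_0(K)$ with $K$ compact, and its
range is $C_0(S)$ with $S$ not compact. Cohen \cite{cohen} gave an example in
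which both spaces are compact.

Next, the moduli in \eqref{est2} cannot be removed. In the real case a
quasi-isometry with $M$ close to $1$ is close to a linear isometry
\cite{gorak,gp16}. In the complex case consider
$Tf=f\exp(i\varepsilon\log|f|)$, with the value $0$ where $f=0$. For
$\varepsilon>0$ this is a $(1+\varepsilon,0)$-quasi-isometry of $C_0(K)$ onto
itself, and $T(tf)/t=e^{i\varepsilon\log t}Tf$. Hence no real-linear map $W$
satisfies $\|Tf-Wf\|\le\theta\|f\|+C$ for all $f$ with some $\theta<1$.

The proof also applies to $C_0(K,H)$ and $C_0(S,H)$, where $H$ is a real Hilbert
space of finite dimension at least $3$, provided that $M^2<\sqrt3$. One uses
scalar bumps, takes $v,w\in H$, and replaces the circle and its arcs by the unit
sphere and its caps. The only argument which needs the plane is the exclusion of
three neighbors in Section \ref{sec7}. In any Hilbert space, three vectors of
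norm at least $1/M$ have a signed sum of norm at least $\sqrt3/M$, and this
contradicts Lemma \ref{linear}(a) when $M^2<\sqrt3$. We do not know whether
$\sqrt3$ can be replaced by $2$ for quasi-isometries in these dimensions.

Finally, for complex-linear isomorphisms Corollary \ref{cor} holds without the
assumption that the Choquet boundaries are closed \cite{rs}. We need this
assumption because the limit point $y$ in Lemma \ref{existence} must again carry
bumps. Whether it can be dropped for nonlinear maps is left open.

\end{document}
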